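\documentclass[leqno]{amsart}
\usepackage{amssymb,mathrsfs,amsmath,amsthm}

\newcommand{\wt}{\widetilde}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\scrr}{\mathscr{R}}
\newcommand{\scrs}{\mathscr{S}}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\ctr}{\operatorname{ctr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Infinitary shuffles are determined by finite ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55Q52, 55Q20, 55R80, 55Q07}
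\keywords{infinitary commutativity, little cubes, Hawaiian earring, shrinking wedge, \v{C}ech homotopy group}

\begin{abstract}
We strengthen Brazas's infinitary $n$-cube shuffle in three ways. We decide exactly when a shuffle can leave a given, possibly infinite, family of cubes fixed. We determine the homotopy type of the space of infinite configurations of $n$-cubes and confirm that it is $(n-2)$-connected. Finally, we replace cubes by arbitrary, possibly linked, pieces of a cube of any dimension, and prove that infinitely many pieces can be rearranged as soon as every subfamily of an explicit, optimal size can. It follows that all homotopy groups of the $n$-dimensional Hawaiian earring embed in its \v{C}ech homotopy groups. We compute them through degree $3n-3$.
\end{abstract}

\maketitle

\section{Introduction}

For $n\geq 2$, finitely many $n$-loops placed on disjoint subcubes of $I^n$ can be slid past one another. This is the Eckmann-Hilton argument \cite{EH}, and the higher homotopies between such slides are recorded by the little $n$-cubes operad \cite{BV,May}. In a space such as the $n$-dimensional Hawaiian earring $\bbh_n$ of Barratt and Milnor \cite{BM}, one can also concatenate infinitely many $n$-loops, and then infinitely many cubes have to be moved at once.

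Eda and Kawamura \cite{EK} first did this in order to prove $\pi_n(\bbh_n)\cong\bbz^{\bbn}$; see also \cite{Kaw}. The general statement is due to Brazas \cite[Theorem 1.1]{Shuffle}: any countable configuration of $n$-cubes can be shuffled into any other, and finitely many cubes common to both can be kept fixed if their complement is path connected. In \cite[Remark 5.7]{Shuffle} he leaves open whether the space $\mcc_n(\omega)$ of infinite configurations is $(n-2)$-connected. Maps into $\bbh_n$ from cubes of dimension $q>n$ are much less understood, because the preimages of the spheres may be linked. Brazas conjectured a description of $\pi_{2n-1}(\bbh_n)$ in \cite[Conjecture 1.3]{Wh}. In \cite{Cech} he computed the \v{C}ech groups $\check{\pi}_q(\bbh_n)$ and proved that $\Psi_q:\pi_q(\bbh_n)\to\check{\pi}_q(\bbh_n)$ is onto for $q\leq 2n-1$, leaving its injectivity open.

Our aims are (1) to replace both hypotheses on the fixed cubes by a necessary and sufficient condition, (2) to describe the space of all configurations up to homotopy, and (3) to prove a shuffle theorem for pieces of arbitrary shape in every dimension $q\geq n$.

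We use the terminology of \cite{Shuffle}. Let $K\subseteq\bbn$ be non-empty. An \textit{$n$-domain over $K$} is a family $\scrr=\{R_k\}_{k\in K}$ of $n$-cubes in $I^n$ with pairwise disjoint interiors. A \textit{$K$-sequence} is a family of maps $f_k:(I^n,\partial I^n)\to(X,x)$, $k\in K$, such that each neighborhood of $x$ contains all but finitely many of their images. The concatenation $\prod_{\scrr}f_k$ is a rescaled copy of $f_k$ on $R_k$ and has value $x$ elsewhere.

\begin{theorem}[Restricted Shuffle]\label{restricted}
Let $\scrr=\{R_k\}$ and $\scrs=\{S_k\}$ be $n$-domains over $K$, and let $F\subseteq K$ be any set, finite or infinite, such that $R_k=S_k$ for $k\in F$. Put $U=(0,1)^n\setminus\overline{\bigcup_{k\in F}R_k}$. The following are equivalent.
\begin{enumerate}
\item For each $k\notin F$, the interiors of $R_k$ and $S_k$ lie in the same component of $U$.
\item There is a path of $n$-domains from $\scrr$ to $\scrs$ along which the cubes indexed by $F$ do not move.
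\item For every $(X,x)$ and every $K$-sequence $\{f_k\}$, we have $\prod_{\scrr}f_k\simeq\prod_{\scrs}f_k$ by a homotopy in $\bigcup_k Im(f_k)$ that is constant on $\bigcup_{k\in F}R_k$.
\end{enumerate}
\end{theorem}

Under the hypotheses of \cite[Theorem 1.1]{Shuffle} the set $U$ is connected, so (1) holds. For infinite $F$, path connectivity of $I^n\setminus\bigcup_{k\in F}R_k$ is not enough (Example \ref{wall}).

For an open set $U\subseteq(0,1)^n$, let $\mcc(U,K)$ be the space of $n$-domains over $K$ whose cubes have interior in $U$, and let $\Conf(U,K)\subseteq U^K$ be the space of injective functions $K\to U$. Both carry the product topology, and $\mcc_n(\omega)=\mcc((0,1)^n,\bbn)$.

\begin{theorem}[The Space of Shuffles]\label{space}
The map $\ctr:\mcc(U,K)\to\Conf(U,K)$ that takes the center of each cube is a homotopy equivalence. The space $\mcc_n(\omega)$ is $(n-2)$-connected but not $(n-1)$-connected, and
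\[\pi_q(\mcc_n(\omega))\cong\prod_{m=1}^{\infty}\pi_q\Big(\bigvee_{i=1}^{m}S^{n-1}\Big)\qquad(q\geq 2).\]
The space $\mcc_2(\omega)$ is aspherical, and its fundamental group is the inverse limit of the pure braid groups.
\end{theorem}

To go beyond cubes, let $q\geq n$ and $S^n=I^n/\partial I^n$. A \textit{$(q,n)$-system over $K$} is a family $\bfc=\{c_k\}_{k\in K}$ of maps $c_k:(I^q,\partial I^q)\to(S^n,*)$ whose \textit{supports} $c_k^{-1}(S^n\setminus\{*\})$ are pairwise disjoint. For example, the $c_k$ may be the collapse maps of disjoint tubes around framed submanifolds of codimension $n$. We let $\prod_{\bfc}f_k$ be $f_k\circ c_k$ on the support of $c_k$ and $x$ elsewhere. A \textit{shuffle} from $\bfc$ to $\bfc'$ is a family of homotopies $c_k\simeq c_k'$ that forms a system at every time. Define
\[h(q,n)=\max\{w\geq 1\mid \pi_q(S^{w(n-1)+1})\neq 0\},\]
with value $0$ if there is no such $w$. Note that $h(q,n)\leq (q-1)/(n-1)$. Our main result is the following.

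\begin{theorem}[General Shuffle]\label{general}
For $(q,n)$-systems $\bfc$ and $\bfc'$ over $K$, the following are equivalent.
\begin{enumerate}
\item For each $T\subseteq K$ with at most $h(q,n)$ elements, there is a shuffle from $\{c_k\}_{k\in T}$ to $\{c_k'\}_{k\in T}$.
\item There is a shuffle from $\bfc$ to $\bfc'$.
\item For every $(X,x)$ and every $K$-sequence $\{f_k\}$, we have $\prod_{\bfc}f_k\simeq\prod_{\bfc'}f_k$ by a homotopy in $\bigcup_kIm(f_k)$.
\end{enumerate}
For no $q$ and $n$ with $h(q,n)\geq1$ can the bound in (1) be lowered.
\end{theorem}

Since $h(n,n)=1$, condition (1) for $q=n$ says only that $\deg c_k=\deg c_k'$ for all $k$. The unrestricted part of \cite[Theorem 1.1]{Shuffle} is the case in which $q=n$ and each map is the collapse onto a cube.

The obstacle in Theorem \ref{general} is that the shuffles of finite subfamilies are unrelated to each other. Their traces on the first piece may grow more complicated as pieces are added, so one cannot pass to a limit. Moreover, a single piece may link infinitely many others, and then it cannot be split off as a cube can. Instead we prove that every class in $\pi_q(\bbh_n)$ can be reconstructed from just one of its finite truncations (Theorem \ref{recover}).

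We call Theorems \ref{restricted} and \ref{space} the \textit{cubical case} and Theorem \ref{general} the \textit{general case}. Fixed sets are treated only in the cubical case. Section \ref{prelim} fixes notation and proves an inflation lemma, from which the cubical case is deduced in Section \ref{cubical}. Section \ref{generalsection} proves the general case and does not depend on the cubical one. In Section \ref{consequences} we prove \cite[Conjecture 1.3]{Wh} and show that $\Psi_q$ is injective for all $q$, bijective for $q\leq 3n-3$, and not surjective for $q=3n-2$. In particular, we identify the group $\pi_4(\prod_mS^2,\bbh_2)$, which is listed as unknown in \cite[Example 5.6]{Shuffle}.

\section{Preliminary definitions and point inflation}\label{prelim}

Throughout, $n\geq2$, and homotopies of maps on $I^q$ are relative to $\partial I^q$. An $n$-cube is a set $\prod_{i=1}^n[a_i,b_i]\subseteq I^n$ with $a_i<b_i$. Cubes are topologized by their endpoints, which gives $\mcc_n(\omega)$ the topology it has in \cite{Shuffle}. After reindexing, $K$ is either $\bbn$ or $\{1,\dots,m\}$.

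\begin{definition}
The \textit{shrinking wedge} $\wt{\bigvee}_{k\in K}X_k$ of based spaces is the subspace of $\prod_{k\in K}X_k$ consisting of the points with at most one coordinate different from the basepoint. We write $\bbh_n=\wt{\bigvee}_{k\in\bbn}S^n$ and let $\iota_k$ denote the inclusion of the $k$-th sphere.
\end{definition}

\begin{remark}\label{dictionary}
A map into $\wt{\bigvee}_KS^n$ is the same thing as a family of maps into $S^n$ with disjoint supports. Hence $(q,n)$-systems are the based maps $c:S^q\to\wt{\bigvee}_KS^n$, and shuffles are the based homotopies between them. A $K$-sequence defines a map $f:\wt{\bigvee}_KS^n\to X$ with image $\bigcup_kIm(f_k)$, and $\prod_{\bfc}f_k=f\circ c$. An $n$-domain determines an $(n,n)$-system of collapse maps, and a path of $n$-domains determines a shuffle of these.
\end{remark}

For finite $K$ and $U=(0,1)^n$, the next lemma is \cite[Theorem 4.8]{May}. For infinite $K$ a sequence of points may be dense, so the points must be moved before cubes can be placed around them.

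\begin{lemma}[Point inflation]\label{inflation}
The map $\ctr:\mcc(U,K)\to\Conf(U,K)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $B(y,\epsilon)$ be the closed Euclidean ball of radius $\epsilon$ about $y$, and let $Q(y,\epsilon)$ be the inscribed cube with equal sides. For $s\in I$, define $\beta_{y,\epsilon,s}:\bbr^n\setminus\{y\}\to\bbr^n\setminus\{y\}$ by moving each point along its ray from $y$, so that its distance $\rho$ from $y$ becomes $\max\{\rho,\rho+s(\epsilon-\rho/2)\}$. This map is the identity for $s=0$, is the identity outside $B(y,2\epsilon)$, maps that punctured ball into itself, and misses $B(y,\epsilon)$ for $s=1$. The new distance is at least $\rho$ and has slope at least $1/2$ as a function of $\rho$. Since $|\rho e-\rho'e'|^2=(\rho-\rho')^2+\rho\rho'|e-e'|^2$ for unit vectors $e,e'$, we obtain
\begin{equation}\label{colip}
|\beta_{y,\epsilon,s}(a)-\beta_{y,\epsilon,s}(b)|\geq\tfrac12|a-b|.
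\end{equation}

\textit{Step 1:} We move a configuration $z=(z_k)\in\Conf(U,K)$ in stages. At the start of stage $k$, the points of index $i<k$ have reached their final positions $y_i$, radii $\epsilon_i$ have been chosen for them, and the remaining points are distinct elements of
\[U_{k-1}=U\setminus\bigcup_{i<k}B(y_i,\epsilon_i).\]
Let $y_k$ be the current position of the $k$-th point, and set
\[\epsilon_k=\tfrac13\min\big\{d(y_k,\bbr^n\setminus U),\ |y_k-y_i|-\epsilon_i\ \ (i<k)\big\}>0.\]
Stage $k$ applies $\beta_{y_k,\epsilon_k,s}$, $0\leq s\leq 1$, to the points of index greater than $k$. As $B(y_k,2\epsilon_k)\subseteq U_{k-1}$, these points stay distinct, stay in $U_{k-1}\setminus\{y_k\}$, and end in $U_k$.

Run stage $k$ during the time interval $[1-2^{1-k},1-2^{-k}]$. The $k$-th point moves during finitely many stages only, so its position $z_k(t)$ is continuous in $(z,t)\in\Conf(U,K)\times I$. The balls $B(y_k,\epsilon_k)$ are disjoint and lie in $U$. Thus $g(z)=\{Q(y_k,\epsilon_k)\}_{k\in K}$ defines a map $g:\Conf(U,K)\to\mcc(U,K)$, and we have constructed a homotopy from the identity to $\ctr\circ g$.

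\textit{Step 2:} Now let $z=\ctr(\scrr)$, and let $\sigma_k$ be half the shortest side of $R_k$. For $l>k$ we have $|z_k-z_l|\geq\sigma_k$. By \eqref{colip}, each stage before the $k$-th at worst halves this distance. Stage $k$ does not decrease it, and afterwards the $l$-th point stays outside $B(y_k,\epsilon_k)$. Consequently the continuous positive function
\[\rho_k(\scrr,t)=\min\big\{2^{-k}\sigma_k,\ \epsilon_k,\ d(z_k(t),\bbr^n\setminus U),\ |z_k(t)-z_i(t)|\ \ (i<k)\big\}\]
is a lower bound for $|z_k(t)-z_l(t)|$ for every $l\neq k$. Therefore
\[G_t(\scrr)=\{Q(z_k(t),\rho_k(\scrr,t)/3)\}_{k\in K}\]
defines a homotopy of self-maps of $\mcc(U,K)$.

Two maps into $\mcc(U,K)$ with the same centers are homotopic. Indeed, as in the shrinking lemma \cite[Lemma 2.3]{Shuffle}, one may interpolate linearly from $R_k$ to $R_k\cap S_k$ and then to $S_k$. It follows that $id\simeq G_0\simeq G_1\simeq g\circ\ctr$.
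\end{proof}

\section{The Cubical Case}\label{cubical}

\begin{lemma}\label{tower}
Choose a component $V_k$ of $U$ for each $k\in K$. Then the space $Y=\{z\in\Conf(U,K)\mid z_k\in V_k\text{ for all }k\}$ is path connected. If $K=\bbn$ and $Y_m$ is the analogous space for the first $m$ indices, then $\pi_q(Y)\cong\varprojlim_m\pi_q(Y_m)$ for all $q\geq1$, and the bonding maps are split surjections.
\end{lemma}

\begin{proof}
By \cite{FN}, the projection $Y_{m+1}\to Y_m$ is a fiber bundle. Its fiber is the complement of a finite set in $V_{m+1}$, which is path connected since $n\geq2$. So each $Y_m$ is path connected, and this settles the case of finite $K$.

The bundle has a section. If $V_{m+1}$ differs from $V_1,\dots,V_m$, add a fixed point of $V_{m+1}$. If $V_{m+1}=V_i$ with $i\leq m$, add the point $z_i+(\delta,0,\dots,0)$, where $2\delta$ is the distance from $z_i$ to the union of $\bbr^n\setminus U$ and the other points. Hence the bonding maps are split surjective on all homotopy groups, and $\varprojlim^1\pi_{q+1}(Y_m)$ is trivial for $q\geq0$. Now apply the exact sequence
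\[*\to{\varprojlim}^1\pi_{q+1}(Y_m)\to\pi_q(Y)\to\varprojlim\pi_q(Y_m)\to*\]
of the tower of fibrations with limit $Y$ \cite[IX.3.1]{BK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
The first statement is Lemma \ref{inflation}. For $U=(0,1)^n$, the space $Y_1$ is contractible and the fiber of $Y_{m+1}\to Y_m$ is homotopy equivalent to a wedge of $m$ copies of $S^{n-1}$. The remaining statements follow from Lemma \ref{tower} and the split exact sequences of these bundles.
\end{proof}

The inverse limit of the pure braid groups was studied from another point of view by Fabel \cite{Fabel}.

\begin{proof}[Proof of Theorem \ref{restricted}]
We may assume $F\neq K$. For $k\notin F$, the interiors of $R_k$ and $S_k$ are open sets missing $\bigcup_{j\in F}R_j$, so they lie in $U$.

(1) $\Rightarrow$ (2). By Lemmas \ref{inflation} and \ref{tower}, there is a path in $\mcc(U,K\setminus F)$ from $\{R_k\}_{k\notin F}$ to $\{S_k\}_{k\notin F}$. Adjoin the fixed cubes to this path.

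(2) $\Rightarrow$ (3). Apply Remark \ref{dictionary}. The homotopy is constant on the fixed cubes because the interiors of the moving cubes never meet them.

(3) $\Rightarrow$ (1). Suppose a component $V$ of $U$ contains $int(R_k)$ but not $int(S_k)$. Take $X=S^n$, let $f_k$ be the quotient map, and let all other $f_j$ be constant. By continuity, a homotopy $H$ as in (3) has value $*$ on $(I^n\setminus U)\times I$, and hence on $\partial V\times I$. Redefine $H$ to be $*$ outside $V\times I$. The result is a null-homotopy of a map of degree one, which is impossible.
\end{proof}

\begin{example}\label{wall}
Choose disjoint closed intervals $J_2,J_3,\dots$ in $(1/2,3/4)$ converging to $1/2$. Let $F=\{2,3,\dots\}$ and $R_k=S_k=J_k\times[\frac{1}{k+1},\frac{k}{k+1}]^{n-1}$ for $k\in F$. The set $I^n\setminus\bigcup_{k\in F}R_k$ is path connected: it contains $\partial I^n$, and each of its points can be joined to $\partial I^n$ within a slice $\{t\}\times I^{n-1}$. However, the closure of $\bigcup_{k\in F}R_k$ contains $\{1/2\}\times I^{n-1}$. So condition (1) of Theorem \ref{restricted} fails for $R_1=[0,1/4]\times I^{n-1}$ and $S_1=[3/4,1]\times I^{n-1}$. Thus one cannot simply delete the word ``finite'' from \cite[Theorem 1.1]{Shuffle}.
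\end{example}

\section{The General Case}\label{generalsection}

We begin with finitely many pieces. Hilton's theorem \cite{Hilton} states that
\begin{equation}\label{hilton}
\bigoplus_b\pi_q(S^{w(b)(n-1)+1})\to\pi_q\Big(\bigvee_{k=1}^mS^n\Big),\qquad(\alpha_b)\mapsto\sum_bb\circ\alpha_b,
\end{equation}
is an isomorphism. Here $b$ runs over the basic Whitehead products in $\iota_1,\dots,\iota_m$, and $w(b)$ is the number of letters in $b$, counted with multiplicity.

\begin{lemma}\label{finite}
Let $h=h(q,n)$. Every non-zero element of $\pi_q(\bigvee_{k=1}^mS^n)$ has non-zero image under the retraction onto some subwedge of at most $h$ spheres. If $m\geq h\geq1$, some non-zero element vanishes in every subwedge of fewer than $h$ spheres.
\end{lemma}

\begin{proof}
The retraction onto a subwedge fixes the basic products all of whose letters belong to that subwedge, and it kills the others. If $\alpha_b\neq0$ in \eqref{hilton}, then $w(b)\leq h$, and we retract onto the spheres that occur in $b$. For the second statement, compose the basic product $[\iota_h,[\dots,[\iota_3,[\iota_1,\iota_2]]\dots]]$, read as $\iota_1$ if $h=1$, with a non-zero element of $\pi_q(S^{h(n-1)+1})$.
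\end{proof}

The passage to infinitely many pieces is no harder for more general wedge summands. Let $X_1,X_2,\dots$ be simply connected finite CW-complexes. We may assume each has a single vertex and no $1$-cells, because based homotopy equivalences of the summands induce one of the shrinking wedges. Put
\[E_j=\wt{\bigvee}_{i\geq j}X_i,\qquad E=E_1,\qquad W_m=X_1\vee\dots\vee X_m,\]
so that $E_j=X_j\vee E_{j+1}$. Let $r_j:E\to E_j$ and $p_m:E\to W_m$ be the retractions that collapse the other summands. They commute with each other. We use the same letters for their restrictions and for the maps they induce on loop spaces.

We write $[Y,Z]$ for the morphisms in the category of based spaces with weak homotopy equivalences inverted. If $Y$ is a CW-complex, these are the usual based homotopy classes. Countable products of spaces are products in this category. We say $v$ \textit{factors through} $u$ if $v=t\circ u$ for some morphism $t$. When $t$ is a morphism between loop spaces, it is \emph{not} required to be a loop map.

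Let $\mu:\prod_j\Omega E_j\to\Omega E$ be infinite concatenation, which places the $j$-th loop on $[\frac{j-1}{j},\frac{j}{j+1}]$. It is continuous, since its $X_i$-coordinate depends only on the first $i$ loops. With a bar denoting the reverse loop, define
\[\delta_j:\Omega E\to\Omega E_j,\qquad\delta_j(\alpha)=r_j\alpha\cdot\overline{r_{j+1}\alpha}.\]
Then $p_m\delta_j=\delta_jp_m$, and $r_{j+1}\delta_j$ is null-homotopic. The next lemma is a form of the Eilenberg swindle. Related infinite compositions of homotopies appear in \cite{EK,Shuffle,Wh}.

\begin{lemma}\label{telescope}
The composite $\mu\circ(\delta_j)_{j\in\bbn}$ is based homotopic to the identity of $\Omega E$.
\end{lemma}

\begin{proof}
Writing $\alpha_j=r_j\alpha$, the composite sends $\alpha$ to the loop $\alpha\,\overline{\alpha_2}\,\alpha_2\,\overline{\alpha_3}\,\alpha_3\cdots$. Contract all the blocks $\overline{\alpha_j}\,\alpha_j$ simultaneously, each along itself. The $X_i$-coordinate of this homotopy involves only the blocks with $j\leq i$, so the homotopy is continuous. It ends at a reparameterization of $\alpha$, and it fixes the constant loop.
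\end{proof}

For a space $Z$, put $X_j\rtimes Z=(X_j\times Z)/(\{*\}\times Z)$. The basepoint inclusion of $X_j$ is a cofibration, so the functors $X_j\rtimes(-)$ and $X_j\vee(-)$ preserve weak equivalences. Part (1) below is classical \cite{Gray}. We recall its proof to make clear that $Y$ need not be well-pointed.

\begin{lemma}\label{fiber}
Let $Y$ be a based Hausdorff space and $r:X_j\vee Y\to Y$ the retraction.
\begin{enumerate}
\item The homotopy fiber of $r$ is given by a morphism $\theta_Y\in[X_j\rtimes\Omega Y,X_j\vee Y]$ that is natural in $Y$. The morphism $\Omega\theta_Y$ has a left inverse.
\item Let $P$ be a finite based CW-complex of dimension at most $d$, and let $v\in[\Sigma P,X_j\vee Y]$ satisfy $rv=0$. If $d=0$, then $v=0$. If $d\geq1$, then
\[v=\theta_Y\circ(X_j\rtimes w)\circ a\]
for some finite based CW-complex $P'$ of dimension at most $d-1$, some $w\in[P',\Omega Y]$, and some $a\in[\Sigma P,X_j\rtimes P']$.
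\end{enumerate}
\end{lemma}

\begin{proof}
(1) The homotopy fiber $\Phi$ is the union of two closed subspaces, $X_j\times\Omega Y$ and the based path space of $Y$, which meet in $\{*\}\times\Omega Y$. The path space is contractible and its inclusion in $\Phi$ is a cofibration. Collapsing it gives a natural homotopy equivalence $\Phi\to X_j\rtimes\Omega Y$, and this defines $\theta_Y$. Since $r$ has a section, loop multiplication gives a weak equivalence $\Omega\Phi\times\Omega Y\to\Omega(X_j\vee Y)$. This provides the left inverse.

(2) Choose a based CW-approximation $Z\to\Omega Y$. Then $v$ lifts to a cellular map $\Sigma P\to X_j\rtimes Z$. Apart from the basepoint, the cells of $X_j\rtimes Z$ are products $e\times e'$ with $\dim e\geq2$. The lift meets only finitely many of them, and these have $\dim e'\leq d-1$. If $d=0$ it is therefore constant. Otherwise, let $P'$ be a finite subcomplex of the $(d-1)$-skeleton of $Z$ containing the basepoint and these cells $e'$.
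\end{proof}

The next lemma is the only step that restricts the variety of the summands. It is modeled on the fact that the greatest common divisor of a sequence of integers is already that of finitely many terms.

\begin{lemma}\label{noether}
Suppose the $X_j$ have only finitely many homotopy types. Let $P$ be a finite based CW-complex and $u\in[P,\Omega E]$. Then there is an $m$ such that $p_lu$ factors through $p_mu$ for every $l$.
\end{lemma}

\begin{proof}
The inclusion $W_l\to\prod_{i\leq l}X_i$ has a section after looping. By Porter's theorem \cite{Porter}, its homotopy fiber is a finite wedge of spaces of the form
\[\Sigma(\Omega X_{i_1}\wedge\dots\wedge\Omega X_{i_s}),\qquad s\geq2.\]
By the Hilton-Milnor theorem \cite[XI.6]{Whitehead}, $\Omega W_l$ is therefore weakly equivalent to a product $\prod_\nu\Omega T_\nu$, in which each $T_\nu$ is either some $X_i$ or a space of the displayed form, with repeated indices allowed. (If all $X_j$ are spheres, one may apply the Hilton-Milnor theorem directly and take the $T_\nu$ to be spheres.)

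A space of the displayed form is $s$-connected, so $[P,\Omega T_\nu]=0$ when $s>\dim P$. Up to homotopy, the remaining $T_\nu$ belong to a finite list that does not depend on $l$. Each $T$ in this list is simply connected, and its homotopy groups are finitely generated by Serre's theorem. The skeleta of $P$ give the group $[P,\Omega T]$ a finite normal series with finitely generated abelian quotients. Hence every ascending chain of subgroups of $[P,\Omega T]$ is eventually constant.

Let $G_l(T)$ be the image of the homomorphism
\[(p_lu)^*:[\Omega W_l,\Omega T]\to[P,\Omega T].\]
Since $p_l=p_lp_{l+1}$, we have $G_l(T)\subseteq G_{l+1}(T)$. Choose $m$ such that $G_l(T)\subseteq G_m(T)$ for all $l$ and all $T$ in the list. The $\nu$-th coordinate of $p_lu$ lies in $G_l(T_\nu)$. So it is either trivial or lies in $G_m(T_\nu)$, and in both cases it factors through $p_mu$. Hence $p_lu$ does too.
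\end{proof}

\begin{theorem}\label{recover}
Suppose the simply connected finite complexes $X_j$ have only finitely many homotopy types. For every finite based CW-complex $P$ and every $u\in[P,\Omega E]$, there are $m\in\bbn$ and $s\in[\Omega W_m,\Omega E]$ such that $u=s\circ p_m\circ u$. In particular, the homomorphism
\[[\Sigma P,E]\to\varprojlim_m[\Sigma P,W_m]\]
is injective.
\end{theorem}

\begin{proof}
We use induction on $d=\dim P$, for all such sequences of complexes at once. Put $v_j=\delta_ju\in[P,\Omega E_j]$, and let $\hat{v}_j\in[\Sigma P,X_j\vee E_{j+1}]$ be its adjoint. Since $r_{j+1}\hat{v}_j=0$, Lemma \ref{fiber}(2) applies.

\textit{Step 1:} We show that each $v_j$ factors through $p_lu$ for some $l$ depending on $j$. If $d=0$, then $v_j=0$ and there is nothing to prove. Otherwise, write
\[\hat{v}_j=\theta_{E_{j+1}}\circ(X_j\rtimes w)\circ a\]
with $w\in[P',\Omega E_{j+1}]$ and $\dim P'<d$. Apply the induction hypothesis to $E_{j+1}$. It gives $l>j$ and $s'\in[\Omega W',\Omega E_{j+1}]$ with $w=s'p_lw$, where $W'=X_{j+1}\vee\dots\vee X_l$. Put
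\[b=(X_j\rtimes p_lw)\circ a\in[\Sigma P,X_j\rtimes\Omega W'].\]
By the choice of $s'$ and the naturality of $\theta$,
\[\hat{v}_j=\theta_{E_{j+1}}\circ(X_j\rtimes s')\circ b\qquad\text{and}\qquad p_l\hat{v}_j=\theta_{W'}\circ b.\]
Let $b^{\flat}\in[P,\Omega(X_j\rtimes\Omega W')]$ be adjoint to $b$, and let $\rho$ be a left inverse of $\Omega\theta_{W'}$. The second equation gives $b^{\flat}=\rho\,p_lv_j=\rho\,\delta_j\,p_lu$. The first then gives
\[v_j=\Omega\big(\theta_{E_{j+1}}\circ(X_j\rtimes s')\big)\circ\rho\circ\delta_j\circ p_lu.\]

\textit{Step 2:} Take $m$ from Lemma \ref{noether}. By Step 1, for every $j$ there is $s_j\in[\Omega W_m,\Omega E_j]$ with $v_j=s_j\circ p_mu$, where now $m$ is independent of $j$. By Lemma \ref{telescope},
\[u=\mu\circ(v_j)_{j\in\bbn}=\mu\circ(s_j)_{j\in\bbn}\circ p_mu.\]
Thus $s=\mu\circ(s_j)_{j\in\bbn}$ is as required, and the induction is complete.

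Finally, if $p_mu=0$ for all $m$, then $u=s\circ 0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $c,c':S^q\to\wt{\bigvee}_KS^n$ be the maps corresponding to the two systems. By Remark \ref{dictionary}, condition (2) says that $[c]=[c']$. It implies (1) by composition with retractions, and (3) by composition with $f$. Condition (3) implies (2) on taking $X=\wt{\bigvee}_KS^n$ and $f_k=\iota_k$.

Assume (1). Then $[c]-[c']$ vanishes in every subwedge of at most $h(q,n)$ spheres. By Lemma \ref{finite}, it vanishes in every finite subwedge. This proves (2) for finite $K$. For infinite $K$, apply Theorem \ref{recover} with $X_j=S^n$ and $P=S^{q-1}$.

To see that the bound is optimal, let $\bfc$ represent the element in the second statement of Lemma \ref{finite}, and let $\bfc'$ consist of constant maps.
\end{proof}

\section{Some consequences of the general case}\label{consequences}

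We keep the notation of Section \ref{generalsection}. For $q\geq2$ and classes $\beta_j\in\pi_q(E_j)$, the map $\mu$ defines an infinite sum $\sum_j\beta_j\in\pi_q(E)$. The first two corollaries allow arbitrary simply connected finite complexes $X_j$.

\begin{corollary}\label{product}
For $q\geq2$, let $N_j=\ker(\pi_q(E_j)\to\pi_q(E_{j+1}))\cong\pi_q(X_j\rtimes\Omega E_{j+1})$. The infinite sum defines an isomorphism $\prod_jN_j\to\pi_q(E)$.
\end{corollary}

\begin{proof}
Lemma \ref{fiber}(1) identifies $N_j$, and Lemma \ref{telescope} shows that the homomorphism is onto. Suppose $\alpha=\sum_i\beta_i$ with $\beta_i\in N_i$. Since $r_j\beta_i=0$ for $i<j$, we have $r_j\alpha=\sum_{i\geq j}\beta_i$. So $\beta_j=r_j\alpha-r_{j+1}\alpha$, which proves injectivity.
\end{proof}

Suppose the $X_j$ are $(n-1)$-connected, and let $\sigma:E\to\prod_jX_j$ be the inclusion. Brazas \cite[Theorem 1.1]{Wh} studies the subgroup $\mathcal{W}_{2n-1}(E)$ of $\pi_{2n-1}(E)$. He shows that it consists of the infinite sums $\sum_j\beta_j$ in which each $\beta_j$ is a finite sum of Whitehead products $[\alpha,\alpha']$ with $\alpha\in\pi_n(X_j)$ and $\alpha'\in\pi_n(E_{j+1})$. The next statement is \cite[Conjecture 1.3]{Wh}.

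\begin{corollary}
If the $X_j$ are finite $(n-1)$-connected CW-complexes, then the kernel of $\sigma_{\#}:\pi_{2n-1}(E)\to\prod_j\pi_{2n-1}(X_j)$ is $\mathcal{W}_{2n-1}(E)$.
\end{corollary}

\begin{proof}
By \cite{EK}, $E_{j+1}$ is $(n-1)$-connected. Replace it by a CW-approximation and apply the classical formula for a wedge of two $(n-1)$-connected complexes \cite[XI.1]{Whitehead}. For $q=2n-1$ this gives
\[N_j=\pi_{2n-1}(X_j)\oplus\big(\pi_n(X_j)\otimes\pi_n(E_{j+1})\big),\]
where the second summand is embedded by the Whitehead product. Under Corollary \ref{product}, $\sigma_{\#}$ is the projection onto the product of the first summands.
\end{proof}

We will use the following invariant twice. Let $Y$ be simply connected and put $A=H_*(\Omega Y;\bbq)$. By \cite{AH}, applied to a CW-approximation, the algebra $H_*(\Omega(S^n\vee Y);\bbq)$ is obtained from $A$ by freely adjoining a generator $\xi$ of degree $n-1$. Taking the component of the Hurewicz image in $A_{n-1}\,\xi\,A_{n-1}$ defines a homomorphism
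\[\lambda:\pi_{3n-2}(S^n\vee Y)\to A_{n-1}\otimes A_{n-1}\]
that is natural in $Y$. Whitehead products have graded commutators as Hurewicz images, up to sign. So if $\iota_1$ is the inclusion of $S^n$ and $\alpha,\beta\in\pi_n(Y)$ have Hurewicz images $a,b\in A_{n-1}$, then
\begin{equation}\label{lambda}
\lambda[[\iota_1,\alpha],\beta]=\pm\,a\otimes b\pm b\otimes a.
\end{equation}

\begin{corollary}\label{earring}
The map $\Psi_q:\pi_q(\bbh_n)\to\check{\pi}_q(\bbh_n)=\varprojlim_m\pi_q(W_m)$ is injective for all $q,n\geq2$. It is bijective whenever $h(q,n)\leq2$, in particular for $q\leq3n-3$, and then
\[\pi_q(\bbh_n)\cong\prod_i\pi_q(S^n)\times\prod_{i<j}\pi_q(S^{2n-1}).\]
It is not surjective for $q=3n-2$.
\end{corollary}

\begin{proof}
Injectivity is a case of Theorem \ref{recover}. Suppose $h(q,n)\leq2$. By \eqref{hilton}, as in \cite{Cech}, the elements of $\check{\pi}_q(\bbh_n)$ are uniquely the formal sums
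\[\sum_i\iota_i\circ\alpha_i+\sum_{i<j}[\iota_i,\iota_j]\circ\beta_{ij},\qquad\alpha_i\in\pi_q(S^n),\ \beta_{ij}\in\pi_q(S^{2n-1}).\]
Choose generators $g_1,\dots,g_r$ of $\pi_q(S^{2n-1})$ and write $\beta_{ij}=\sum_tb_{ijt}g_t$ with $b_{ijt}\in\bbz$. The cross terms in Hilton's formula for $\pi_q(S^{2n-1}\vee S^{2n-1})$ are groups $\pi_q(S^{w(n-1)+1})$ with $w\geq4$, which vanish. Hence the operation $\gamma\mapsto\gamma\circ g_t$ is additive. Define
\[\gamma_i=\iota_i\circ\alpha_i+\sum_{t=1}^r\Big[\iota_i,\sum_{j>i}b_{ijt}\iota_j\Big]\circ g_t\in\pi_q(E_i).\]
After applying $p_m$, all sums are finite, and bilinearity shows that $\Psi_q(\sum_i\gamma_i)$ is the given formal sum.

For $q=3n-2$, the classes
\[z_m=\sum_{2j+1\leq m}[[\iota_1,\iota_{2j}],\iota_{2j+1}]\in\pi_q(W_m)\]
define an element of $\check{\pi}_q(\bbh_n)$. By \eqref{lambda}, the tensor $\lambda(z_m)$ has rank $2\lfloor(m-1)/2\rfloor$. Suppose $z_m=p_mz$ for all $m$, where $z\in\pi_q(S^n\vee E_2)$. By naturality, these ranks are then bounded by the rank of $\lambda(z)$, which is finite. This is a contradiction.
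\end{proof}

\begin{example}
We have $\pi_3(\bbh_2)\cong\prod_i\bbz\times\prod_{i<j}\bbz$. The first factor records the Hopf invariants of the individual pieces of a $(3,2)$-system, and the second records their pairwise linking numbers. By the splitting in \cite{Kaw} and \cite[Corollary 5.4]{Shuffle}, the group $\pi_4(\prod_mS^2,\bbh_2)$ is the kernel of $\sigma_{\#}$ on $\pi_3$. It is therefore $\prod_{i<j}\bbz\cong\bbz^{\bbn}$.
\end{example}

\begin{example}
The finiteness assumption on homotopy types cannot be dropped from Theorem \ref{recover}, even for complexes with three cells. Let $X_1=S^n$, and for $j\geq2$ let $X_j=S^n\cup_{\ell_j}e^{n+1}$, where the $\ell_j$ are distinct primes. Let $\alpha,\beta\in\pi_n(E_2)$ be the infinite sums of the bottom cells over the even and the odd indices $j\geq2$, respectively. Their images in $\prod_j\bbz/\ell_j$ are linearly independent over $\bbz$. Since $E_2$ is $(n-1)$-connected, their Hurewicz images in $H_{n-1}(\Omega E_2;\bbq)$ are linearly independent as well. So $z=[[\iota_1,\alpha],\beta]$ is non-zero by \eqref{lambda}. On the other hand, $p_m\alpha$ and $p_m\beta$ have coprime finite orders, so $p_mz=0$ for every $m$.
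\end{example}

\begin{remark}
We leave two questions open. When $h(q,n)\geq3$, Corollary \ref{product} gives $\pi_q(\bbh_n)\cong\pi_q(S^n\rtimes\Omega\bbh_n)^{\bbn}$ and Corollary \ref{earring} embeds this group in $\check{\pi}_q(\bbh_n)$, but we have not described the image in closed form. Also, a restricted version of Theorem \ref{general} for $q>n$ would require an analogue of the injectivity in Theorem \ref{recover} for domains that are not suspensions. We do not know whether this holds for all finite complexes.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} J.F. Adams, P.J. Hilton, \textit{On the chain algebra of a loop space}, Comment. Math. Helv. 30 (1956), 305--330.

\bibitem{BM} M.G. Barratt, J. Milnor, \textit{An example of anomalous singular homology}, Proc. Amer. Math. Soc. 13 (1962), 293--297.

\bibitem{BV} J.M. Boardman, R.M. Vogt, \textit{Homotopy Invariant Algebraic Structures on Topological Spaces}, Lecture Notes in Math. 347, Springer, 1973.

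\bibitem{BK} A.K. Bousfield, D.M. Kan, \textit{Homotopy Limits, Completions and Localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{Shuffle} J. Brazas, \textit{The infinitary $n$-cube shuffle}, arXiv:2006.08738.

\bibitem{Wh} J. Brazas, \textit{Identities for Whitehead products and infinite sums}, arXiv:2408.10430.

\bibitem{Cech} J. Brazas, \textit{The \v{C}ech homotopy groups of a shrinking wedge of spheres}, arXiv:2501.15730.

\bibitem{EH} B. Eckmann, P.J. Hilton, \textit{Group-like structures in general categories I}, Math. Ann. 145 (1962), 227--255.

\bibitem{EK} K. Eda, K. Kawamura, \textit{Homotopy and homology groups of the $n$-dimensional Hawaiian earring}, Fund. Math. 165 (2000), 17--28.

\bibitem{Fabel} P. Fabel, \textit{Completing Artin's braid group on infinitely many strands}, arXiv:math/0201303.

\bibitem{FN} E. Fadell, L. Neuwirth, \textit{Configuration spaces}, Math. Scand. 10 (1962), 111--118.

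\bibitem{Gray} B. Gray, \textit{A note on the Hilton-Milnor theorem}, Topology 10 (1971), 199--201.

\bibitem{Hilton} P.J. Hilton, \textit{On the homotopy groups of the union of spheres}, J. London Math. Soc. 30 (1955), 154--172.

\bibitem{Kaw} K. Kawamura, \textit{Low dimensional homotopy groups of suspensions of the Hawaiian earring}, Colloq. Math. 96 (2003), 27--39.

\bibitem{May} J.P. May, \textit{The Geometry of Iterated Loop Spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem{Porter} G.J. Porter, \textit{The homotopy groups of wedges of suspensions}, Amer. J. Math. 88 (1966), 655--663.

\bibitem{Whitehead} G.W. Whitehead, \textit{Elements of Homotopy Theory}, Graduate Texts in Math. 61, Springer, 1978.

\end{thebibliography}

\end{document}
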